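\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mtx}[1]{\bm{#1}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\Prob}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ntr}{\operatorname{\bar{tr}}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{H}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\psdle}{\preccurlyeq}
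\newcommand{\X}{\mtx{X}}
\newcommand{\V}{\mtx{V}}
\newcommand{\brho}{\mtx{\rho}}
\newcommand{\bsig}{\mtx{\sigma}}
\newcommand{\bom}{\mtx{\omega}}

\title{Efron--Stein Inequalities for Random Matrices\\ from a Scalar Logarithmic Sobolev Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Efron--Stein inequalities for matrix-valued functions of $n$ dependent spins whose joint law satisfies a scalar logarithmic Sobolev inequality. The constant does not depend on the size of the matrices, and it exceeds the scalar constant by a factor of order $\log\log n$. The best previous factor was $\log n$. The proof rests on a new inequality that compares the entropy of a matrix-valued function with the entropy of its tensor square.
\end{abstract}

\section{Introduction}

For real-valued functions, the entropy method turns a logarithmic Sobolev inequality into Gaussian concentration. It needs no further information about the distribution. The exponential Efron--Stein inequalities of Boucheron, Lugosi, and Massart~\cite{BLM03} arise in this way, so they extend from independent variables to Gibbs measures and many other dependent models.

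Paulin, Mackey, and Tropp~\cite{PMT16} proved Efron--Stein inequalities for matrix-valued functions of independent variables. They worked with a coupling of Markov chains, because the matrix entropy method~\cite{CT14} appeared to be weaker than its scalar model. Their argument tolerates dependence under a Dobrushin condition. It has remained open whether a scalar log-Sobolev inequality, on its own, yields Gaussian concentration for matrices; see the discussion in~\cite[Sec.~1]{HT21a}.

This paper shows that it does, up to an iterated logarithm of the number of variables. Suppose that $n$ spins satisfy a log-Sobolev inequality with constant $\alpha$. Let $\X$ be a centered $d\times d$ Hermitian function of the spins, and let $\V$ be its Efron--Stein variance proxy. Then
\[
\E\lambda_{\max}(\X)\le 2\sqrt{L\cdot\log d\cdot\E\norm{\V}}
\quad\text{where}\quad L=O(\alpha\log\log n).
\]
An exponential Efron--Stein inequality holds with a constant of the same order, for every $d$. These results are Theorems~\ref{thm:exp} and~\ref{thm:mean}. They apply to every finite reversible Markov chain. We use them to obtain a bounded difference inequality that does not need Dobrushin's condition (Corollary~\ref{cor:bdd}). Theorem~\ref{thm:euclid} gives a counterpart for measures on $\R^n$, with no assumption on curvature.

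We fall short of a complete answer. We do not remove the factor $\log\log n$, and we do not know whether any loss is necessary.

\begin{rem}[Prior Work]
A scalar Poincar\'e inequality implies exponential matrix concentration~\cite{ABY20,GKS21,HT21a}. The resulting expectation bound contains $\log d$ in place of $\sqrt{\log d}$. Gaussian bounds without loss are known under additional structure, such as positive Bakry--\'Emery curvature~\cite{HT21b} or a Lorentzian generating polynomial~\cite{Erc26}.

The closest earlier result is due to Gao, Junge, LaRacuente, and Li~\cite{GJLL}. They show that a scalar log-Sobolev inequality for a finite chain implies a modified log-Sobolev inequality for matrices of all sizes. The loss has order $\log\log(1/\mu_{\min})$, where $\mu_{\min}$ is the smallest stationary probability. Gaussian matrix concentration follows~\cite{GJL20,GJLL,Erc26}. For a law with full support on $\{\pm1\}^n$, this loss has order at least $\log n$; it is the time that the chain needs to mix completely. Our loss is exponentially smaller. We obtain it for concentration and for entropy decay after a delay, and not for the modified log-Sobolev inequality itself.
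\end{rem}

\subsection{Technical Approach}

A log-Sobolev inequality makes the Markov semigroup hypercontractive. This property does not lift to matrices: the natural matrix version of hypercontractivity fails for every ergodic symmetric semigroup~\cite{GJLL}. We will apply hypercontractivity to scalar functions only.

The main idea is to compare a positive matrix-valued function $\brho$ with its tensor square. The mean of $\brho\otimes\brho$ is a mixture of product matrices. When we pair it with a matrix of the form $\mtx{A}\otimes\mtx{A}$, we obtain a mixture of squares of \emph{nonnegative scalar} functions, and hypercontractivity controls each of them. Theorem~\ref{thm:square} draws the conclusion: if much of the entropy of $\brho$ survives the semigroup, then almost twice as much survives for the tensor square.

This doubling cannot continue for long, because $n$ spins carry only $O(n)$ units of information. After $O(\log n)$ rounds, we reach an upper bound on the surviving entropy. The error in each round decays exponentially with time, so a time of order $\alpha\log\log n$ pays for all of the rounds. An exchangeable pair argument then converts entropy decay into concentration.

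\section{Notation and Preliminaries}

\subsection{Matrices}

The symbol $\Sym^d$ denotes the $d\times d$ Hermitian matrices, and $\Sym^d_+$ is the positive-semidefinite cone. We write $\psdle$ for the semidefinite order, $\norm{\cdot}$ for the spectral norm, and $\ntr=d^{-1}\tr$. Scalar functions act on Hermitian matrices through the spectral theorem. Logarithms are natural unless a base is shown. Throughout,
\[
\varphi(u):=u\log u\quad\text{with}\quad\varphi(0):=0.
\]
The function $\tr\varphi$ is convex on $\Sym^d_+$.

A \emph{state} is a matrix in $\Sym^d_+$ with trace one. Its von Neumann entropy $S(\mtx{A}):=-\tr\varphi(\mtx{A})$ lies in $[0,\log d]$. We need two standard properties~\cite[Sec.~11.3]{NC00}. First, the entropy of a state on a tensor product is at most the sum of the entropies of its marginals. Second, for states $\mtx{A}_i$ and probabilities $p_i$,
\begin{equation}\label{eq:mix}
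\sum\nolimits_i p_iS(\mtx{A}_i)\le S\Big(\sum\nolimits_ip_i\mtx{A}_i\Big)\le\sum\nolimits_ip_iS(\mtx{A}_i)-\sum\nolimits_ip_i\log p_i .
\end{equation}

\subsection{Matrix Entropy}

Let $\mu$ be a probability measure on a Polish space $\Omega$. We regard functions on $\Omega$ as random variables.

\begin{defn}[Density and Entropy]
A \emph{density} is a bounded measurable function $\brho:\Omega\to\Sym^d_+$ with $\E\tr\brho=1$. Its \emph{matrix entropy}~\cite{CT14} is
\[
\mathsf{H}(\brho):=\E\tr\varphi(\brho)-\tr\varphi(\E\brho).
\]
\end{defn}

The Gibbs variational principle~\cite[Thm.~2.13]{Car10} states that, for a density $\brho$ and a bounded function $\mtx{G}:\Omega\to\Sym^d$,
\begin{equation}\label{eq:gibbs}
\E\tr[\brho\mtx{G}]\le\E\tr\varphi(\brho)+\log\E\tr\e^{\mtx{G}}.
\end{equation}
Let $\bsig=\E\brho$. Replace $\mtx{G}$ by $\log\bsig+\mtx{G}$, and apply the Golden--Thompson inequality $\tr\e^{\mtx{A}+\mtx{B}}\le\tr[\e^{\mtx{A}}\e^{\mtx{B}}]$. The outcome is
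\begin{equation}\label{eq:gt}
\E\tr[\brho\mtx{G}]\le\mathsf{H}(\brho)+\log\E\tr[\bsig\,\e^{\mtx{G}}].
\end{equation}
When $\bsig$ is singular, \eqref{eq:gt} follows by applying it to $(1-\varepsilon)\brho+\varepsilon\Id/d$ and letting $\varepsilon\downarrow0$.

\subsection{Log-Sobolev Inequalities}\label{sec:lsi}

Let $(Z_t)_{t\ge0}$ be a stationary, reversible Markov process on $\Omega$ with law $\mu$, semigroup $(P_t)$, and Dirichlet form $\mathcal{E}$. The semigroup acts on matrix-valued functions entry by entry. It maps densities to densities and preserves the mean. By Jensen's inequality, it decreases both $\E\tr\varphi(\brho)$ and $\mathsf{H}(\brho)$.

The process satisfies a \emph{log-Sobolev inequality} with constant $\alpha>0$ when
\begin{equation}\label{eq:lsi}
\E\varphi(f^2)-\varphi(\E f^2)\le2\alpha\,\mathcal{E}(f,f)
\end{equation}
for each real-valued $f$ in the domain of $\mathcal{E}$. We use this hypothesis only through the following classical result; see~\cite{Gro75}, \cite[Sec.~3]{DSC96}, and~\cite[Ch.~5]{BGL14}.

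\begin{fact}[Hypercontractivity]\label{fact:gross}
Assume~\eqref{eq:lsi}. Then $\operatorname{Var}(f)\le\alpha\,\mathcal{E}(f,f)$, so $P_tf\to\E f$ in $L_2(\mu)$. Moreover, the operator $P=P_t$ satisfies
\begin{equation}\label{eq:hyper}
\norm{Pf}_{L_2(\mu)}\le\norm{f}_{L_{q/(q-1)}(\mu)}\quad\text{for all real-valued $f$,}
\end{equation}
with $q=1+\e^{2t/\alpha}$.
\end{fact}

\section{Matrix Efron--Stein Inequalities}\label{sec:main}

\subsection{Setup}\label{sec:setup}

Let $\Omega$ be a finite set, and consider a Markov chain with jump rates $Q(x,y)$ that is reversible for a positive probability measure $\mu$. Assume that the chain satisfies the scalar inequality~\eqref{eq:lsi}. Given a function $\mtx{F}:\Omega\to\Sym^d$, define the centered random matrix and its \emph{variance proxy}:
\begin{equation}\label{eq:V}
\X:=\mtx{F}-\E\mtx{F}
\quad\text{and}\quad
\V(x):=\frac12\sum_{y\ne x}Q(x,y)\,\big(\X(x)-\X(y)\big)^2 .
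\end{equation}
Our constants are values of the function
\begin{equation}\label{eq:L}
L(A):=\alpha\,\big(2+\log(4+3\log A)\big)\quad\text{for $A\ge1$.}
\end{equation}
We abbreviate $L:=L(1+\log|\Omega|)$. This number does not depend on $\mtx{F}$ or on $d$.

The model case is a vector $Z$ of $n$ dependent variables, each taking at most $b$ values. Let $\Omega$ be its support. Form $Z^{(j)}$ by redrawing the $j$th coordinate of $Z$ from its conditional law given the others. The \emph{Glauber dynamics} performs each of these $n$ updates at unit rate. For this chain,
\[
\mathcal{E}(f,f)=\frac12\sum_{j=1}^n\E\big(f(Z)-f(Z^{(j)})\big)^2
\quad\text{and}\quad
\V=\frac12\sum_{j=1}^n\E\big[\big(\X(Z)-\X(Z^{(j)})\big)^2\,\big\vert\,Z\big].
\]
For independent variables, $\V$ is the variance proxy of~\cite{PMT16}. Since $\log|\Omega|\le n\log b$, we have $L=O(\alpha\log\log n)$ when $b$ is fixed.

\subsection{The Exponential Efron--Stein Inequality}

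\begin{thm}[Matrix Exponential Efron--Stein]\label{thm:exp}
Adopt the setup of Section~\ref{sec:setup}. For $\psi>0$ and $\theta\in\R$ with $4L\theta^2\le\psi$,
\begin{equation}\label{eq:exp}
\log\E\ntr\e^{\theta\X}\le\frac12+\frac{2L\theta^2}{\psi}\,\log\E\ntr\e^{\psi\V}.
\end{equation}
If $\V\psdle v\Id$ everywhere, then
\begin{equation}\label{eq:subg}
\log\E\ntr\e^{\theta\X}\le1+Lv\theta^2\quad\text{for all $\theta\in\R$.}
\end{equation}
\end{thm}

The dimension $d$ does not appear in either bound. In particular, \eqref{eq:subg} says that a random eigenvalue of $\X$ is subgaussian, with variance parameter of order $Lv$, however large the matrices are.

\subsection{The Efron--Stein Inequality for the Largest Eigenvalue}

\begin{thm}[Expectation Bound]\label{thm:mean}
Adopt the setup of Section~\ref{sec:setup}, with $d\ge2$. Then
\[
\E\lambda_{\max}(\X)\le2\sqrt{L(A)\cdot\log d\cdot\E\norm{\V}}
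\quad\text{where}\quad
A:=\max\Big\{1,\ \frac{\log|\Omega|}{\log d}\Big\}.
\]
\end{thm}

Here the loss decreases as the matrices grow. For $n$ spins, it has order $\log\log(n/\log d)$, and it is bounded once $\log d$ is proportional to $n$. The factor $\sqrt{\log d}$ is needed already for diagonal matrices built from independent signs. Both theorems are proved in Section~\ref{sec:proofs}.

\section{Examples: Bounded Differences and Self-Bounded Matrices}

To pass from trace moments to tails, we use Markov's inequality in the form
\begin{equation}\label{eq:laplace}
\Prob{\lambda_{\max}(\X)\ge t}\le d\,\e^{-\theta t}\,\E\ntr\e^{\theta\X}\quad\text{for $\theta\ge0$.}
\end{equation}

\begin{cor}[Matrix Bounded Differences]\label{cor:bdd}
Adopt the setup of Section~\ref{sec:setup} for the Glauber dynamics. Let $\mtx{A}_1,\dots,\mtx{A}_n\in\Sym^d$ satisfy $(\mtx{F}(x)-\mtx{F}(y))^2\psdle\mtx{A}_j^2$ whenever $x,y\in\Omega$ differ only in coordinate $j$. Put $\varsigma^2:=\Vert\sum_j\mtx{A}_j^2\Vert$. For $t>0$,
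\[
\Prob{\lambda_{\max}(\X)\ge t}\le\e\,d\cdot\exp\Big(\frac{-t^2}{2L\varsigma^2}\Big).
\]
\end{cor}

\begin{proof}
We have $\V\psdle\frac12\varsigma^2\Id$. Combine~\eqref{eq:subg} and~\eqref{eq:laplace} with $\theta=t/(L\varsigma^2)$.
\end{proof}

For instance, the nearest-neighbor ferromagnetic Ising model satisfies~\eqref{eq:lsi}, uniformly in the volume, at every temperature above the critical one~\cite{BD24}. In two or more dimensions, Dobrushin's condition covers only part of this range.

\begin{cor}[Self-Bounded Random Matrices]
Adopt the setup of Section~\ref{sec:setup}, and suppose that $\V\psdle v\Id+c\X$ for constants $v,c>0$. For $t>0$,
\[
\Prob{\lambda_{\max}(\X)\ge t}\le\e\,d\cdot\exp\Big(\frac{-t^2}{16Lv+8Lct}\Big).
\]
\end{cor}

\begin{proof}
Write $g(\theta):=\log\E\ntr\e^{\theta\X}$, which is nonnegative by Jensen's inequality. For $0<\theta\le1/(4Lc)$, we may take $\psi=\theta/c$ in~\eqref{eq:exp}. The trace exponential is monotone, so
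\[
g(\theta)\le\tfrac12+2Lc\theta\,\big(\theta v/c+g(\theta)\big)\le\tfrac12+2Lv\theta^2+\tfrac12g(\theta).
\]
Hence $g(\theta)\le1+4Lv\theta^2$. Use~\eqref{eq:laplace} with $\theta=t/(8Lv+4Lct)$.
\end{proof}

\section{Tensor Powers of a Density}

In this section, $\Omega$ is any Polish space.

\subsection{The Entropy of a Tensor Power}

Factor a density as $\brho=w\,\bom$, where $w:=\tr\brho$ and each $\bom(x)$ is a state. The choice of $\bom(x)$ is immaterial where $w(x)=0$.

\begin{defn}[Tensor Power]
The $m$th \emph{tensor power} of $\brho$ is the density
\[
\brho^{[m]}(x):=w(x)\,\bom(x)^{\otimes m}\quad\text{for $x\in\Omega$.}
\]
\end{defn}

All $m$ factors are evaluated at the same point, and the weight $w$ occurs only once. Thus, each marginal of $\brho^{[m]}$ equals $\brho$, and $(\brho^{[m]})^{[2]}=\brho^{[2m]}$.

\begin{lemma}[Entropy of Tensor Powers]\label{lem:powers}
For each density, $\mathsf{H}(\brho^{[m]})\le m\,\mathsf{H}(\brho)$. When $\Omega$ is finite,
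\begin{equation}\label{eq:saturate}
\mathsf{H}(\brho^{[m]})\le\E\varphi(w)+\log|\Omega|\le\mathsf{H}(\brho)+\log|\Omega|.
\end{equation}
\end{lemma}

\begin{proof}
Expand the definition to obtain
\[
\mathsf{H}(\brho^{[m]})=\E\varphi(w)+S\big(\E[w\,\bom^{\otimes m}]\big)-m\,\E[w\,S(\bom)].
\]
The middle term is at most $m\,S(\E\brho)$ by subadditivity. Also $\E\varphi(w)\ge0$, because $\E w=1$. The first claim follows. For~\eqref{eq:saturate}, apply~\eqref{eq:mix} with the probabilities $w(x)\mu(x)$. The upper bound in~\eqref{eq:mix} gives the first inequality. The lower bound, with $m=1$, gives $\E\varphi(w)\le\mathsf{H}(\brho)$.
\end{proof}

\subsection{The Tensor Square Inequality}

The next result is the main new ingredient.

\begin{thm}[Tensor Square Inequality]\label{thm:square}
Let $P$ be a Markov kernel that preserves $\mu$ and satisfies the scalar inequality~\eqref{eq:hyper} for some $q\ge2$. For each density $\brho$, of any matrix dimension,
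\[
2\,\mathsf{H}(P\brho)\le\mathsf{H}(P\brho^{[2]})+\frac2q\,\mathsf{H}(\brho).
\]
\end{thm}

When $d=1$, we have $\brho^{[2]}=\brho$. The theorem then reduces to the known fact that hypercontractivity implies entropy contraction~\cite{AG76,Sal26}.

The proof has three steps. We first bound $\mathsf{H}(P\brho^{[2]})$ from below by means of a test function. We then build a good test function, at the price of some error terms. Last, we remove the errors by passing to a product space. The test function is a truncated form of the ``pretty good measurement''~\cite{HW94}. The use of pinching on a product space is the method of Hiai and Petz~\cite{HP91} and Hayashi~\cite{Hay02}.

\subsection{Reduction to Scalar Functions}

\begin{lemma}\label{lem:test}
Let $P$ and $\brho$ be as in Theorem~\ref{thm:square}. Let $\mtx{a}:\Omega\to\Sym^d_+$ satisfy $\E\mtx{a}\psdle\Id$ and $\mtx{a}\psdle b\Id$, where $b\ge1$. Then
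\[
2\,\E\tr\big[(P\brho)\log(\Id+P\mtx{a})\big]\le\mathsf{H}(P\brho^{[2]})+\frac2q\log b+\log4 .
\]
\end{lemma}

\begin{proof}
Set $\mtx{A}:=\Id+P\mtx{a}$. Apply~\eqref{eq:gt} to the density $P\brho^{[2]}$ and the function
\[
\mtx{G}:=\log(\mtx{A}\otimes\mtx{A})=\log\mtx{A}\otimes\Id+\Id\otimes\log\mtx{A}.
\]
Both marginals of $P\brho^{[2]}$ equal $P\brho$, and its mean is $\bsig_2:=\E[w\,\bom\otimes\bom]$. Therefore,
\begin{equation}\label{eq:test1}
2\,\E\tr[(P\brho)\log\mtx{A}]\le\mathsf{H}(P\brho^{[2]})+\log\E\tr[\bsig_2(\mtx{A}\otimes\mtx{A})].
\end{equation}
For each $u\in\Omega$, introduce the scalar function $f_u(x):=\tr[\bom(u)\,\mtx{a}(x)]$. Since $\bom(u)$ is a state, $\tr[\bom(u)\mtx{A}]=1+Pf_u$. By Fubini's theorem,
\begin{equation}\label{eq:test2}
\E\tr[\bsig_2(\mtx{A}\otimes\mtx{A})]=\int w(u)\,\norm{1+Pf_u}_{L_2(\mu)}^2\dd\mu(u).
\end{equation}
The assumptions on $\mtx{a}$ give $0\le f_u\le b$ and $\E f_u\le1$. With $p:=q/(q-1)$, hypercontractivity yields
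\[
\norm{Pf_u}_{L_2(\mu)}\le\norm{f_u}_{L_p(\mu)}\le\big(b^{p-1}\E f_u\big)^{1/p}\le b^{1/q}.
\]
As $\E w=1$, the integral in~\eqref{eq:test2} is at most $(1+b^{1/q})^2\le4b^{2/q}$. Substitute this bound into~\eqref{eq:test1}.
\end{proof}

\subsection{Constructing the Test Function}

Let $\bsig:=\E\brho$. Almost surely, the range of $\brho$ lies in the range of $\bsig$. By restricting to this subspace, we may assume that $\bsig$ is invertible. Let $\nu$ be the number of its distinct eigenvalues, and define
\[
R_s:=\E\tr\big[\bsig^{-s}\brho^{1+s}\big]\quad\text{for $0\le s\le1$.}
\]

\begin{lemma}\label{lem:oneshot}
Let $P$ and $\brho$ be as in Theorem~\ref{thm:square}. For $0<s\le1$ and $b\ge\e^{1/s}$,
\begin{equation}\label{eq:oneshot}
2\,\mathsf{H}(P\brho)\le\mathsf{H}(P\brho^{[2]})+\frac2q\log b+2\log(4\nu)+2R_s\,b^{-s}\log b .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mtx{\Pi}_1,\dots,\mtx{\Pi}_\nu$ be the spectral projectors of $\bsig$. The unitary matrix $\mtx{U}:=\sum_l\e^{2\pi\mathrm{i}l/\nu}\mtx{\Pi}_l$ commutes with $\bsig$. Define the pinched density
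\begin{equation}\label{eq:pinch}
\hat{\brho}:=\sum_{l=1}^\nu\mtx{\Pi}_l\,\brho\,\mtx{\Pi}_l=\frac1\nu\sum_{j=1}^\nu\mtx{U}^j\brho\,\mtx{U}^{-j}.
\end{equation}
It commutes with $\bsig$ and has mean $\bsig$. Hence $\mtx{g}:=\bsig^{-1}\hat{\brho}$ is positive semidefinite, and $\E\mtx{g}=\Id$. Split $\mtx{g}$ according to the size of its eigenvalues:
\[
\mtx{a}:=\mtx{g}\,\mathbf{1}_{[0,b]}(\mtx{g})\quad\text{and}\quad\mtx{c}:=\mtx{g}-\mtx{a}.
\]
Then $\mtx{a}$ meets the hypotheses of Lemma~\ref{lem:test}. The values of $\mtx{g},\mtx{a},\mtx{c}$ commute with $\bsig$, and so do the values of their images under $P$. On the positive-semidefinite matrices that commute with $\bsig$, the function
\[
\Phi(\mtx{B}):=\tr[\bsig\,\varphi(\mtx{B})]
\]
is convex, since it is a positive combination of the functions $\tr\varphi(\mtx{\Pi}_l\mtx{B}\mtx{\Pi}_l)$.

First, we account for the pinching. By~\eqref{eq:pinch}, the matrix $P\hat{\brho}$ is an average of $\nu$ unitary conjugates of $P\brho$. After we normalize the trace, \eqref{eq:mix} gives $\tr\varphi(P\brho)\le\tr\varphi(P\hat{\brho})+(\tr P\brho)\log\nu$. Since $P\hat{\brho}=\bsig\,P\mtx{g}$ is a product of commuting matrices, $\E\tr\varphi(P\hat{\brho})=\tr\varphi(\bsig)+\E\Phi(P\mtx{g})$. Thus,
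\begin{equation}\label{eq:os1}
\mathsf{H}(P\brho)\le\E\Phi(P\mtx{g})+\log\nu .
\end{equation}

Next, we account for the truncation. Convexity and the identity $\varphi(2u)=2\varphi(u)+2u\log2$ show that
\[
\Phi(P\mtx{g})\le\tfrac12\Phi(2P\mtx{a})+\tfrac12\Phi(2P\mtx{c})=\Phi(P\mtx{a})+\Phi(P\mtx{c})+\tr[\bsig\,P\mtx{g}]\log2 .
\]
Take the expectation, and apply Jensen's inequality to the term with $\mtx{c}$:
\begin{equation}\label{eq:os2}
\E\Phi(P\mtx{g})\le\E\Phi(P\mtx{a})+\E\Phi(\mtx{c})+\log2 .
\end{equation}
The function $u^{-s}\log u$ decreases for $u\ge\e^{1/s}$, so $\varphi(u)\le u^{1+s}\,b^{-s}\log b$ when $u>b$. Moreover, $u^{1+s}$ is operator convex~\cite[Sec.~2]{Car10}. Together with~\eqref{eq:pinch}, these facts imply
\begin{equation}\label{eq:os3}
\E\Phi(\mtx{c})\le b^{-s}\log b\cdot\E\tr\big[\bsig^{-s}\hat{\brho}^{1+s}\big]\le R_s\,b^{-s}\log b .
\end{equation}

It remains to bound $\Phi(P\mtx{a})$. The matrix $\log(\Id+P\mtx{a})$ is positive semidefinite and commutes with $\mtx{U}$. Also $\bsig\,P\mtx{a}\psdle P\hat{\brho}$. Since $\varphi(u)\le u\log(1+u)$,
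\begin{equation}\label{eq:os4}
\begin{aligned}
\Phi(P\mtx{a})&\le\tr\big[(\bsig\,P\mtx{a})\log(\Id+P\mtx{a})\big]\\
&\le\tr\big[(P\hat{\brho})\log(\Id+P\mtx{a})\big]
=\tr\big[(P\brho)\log(\Id+P\mtx{a})\big].
\end{aligned}
\end{equation}
Chain~\eqref{eq:os1}--\eqref{eq:os4}, multiply by two, and apply Lemma~\ref{lem:test}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:square}}

Fix $\kappa>\mathsf{H}(\brho)$. We have $R_0=1$. Because $\brho$ is bounded, the right derivative of $R_s$ at zero exists and equals $\E\tr[\varphi(\brho)-\brho\log\bsig]=\mathsf{H}(\brho)$. We can therefore fix $s\in(0,1]$ with $R_s<\e^{s\kappa}$.

On the product space $(\Omega^N,\mu^{\otimes N})$, consider the kernel $P^{\otimes N}$ and the density
\[
\brho_N(x_1,\dots,x_N):=\brho(x_1)\otimes\dots\otimes\brho(x_N).
\]
The kernel $P^{\otimes N}$ satisfies~\eqref{eq:hyper} with the same $q$. This is the usual tensorization of hypercontractivity, which follows from Minkowski's integral inequality because $q/(q-1)\le2$.

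Matrix entropy is additive over products of this kind. Up to a permutation of the tensor factors, $(\brho_N)^{[2]}=(\brho^{[2]})_N$. Consequently,
\[
\mathsf{H}(P^{\otimes N}\brho_N)=N\,\mathsf{H}(P\brho)
\quad\text{and}\quad
\mathsf{H}\big(P^{\otimes N}(\brho_N)^{[2]}\big)=N\,\mathsf{H}(P\brho^{[2]}).
\]
For the density $\brho_N$, the quantity $R_s$ becomes $R_s^N$. The mean $\bsig^{\otimes N}$ has at most $(N+1)^d$ distinct eigenvalues. For large $N$, apply Lemma~\ref{lem:oneshot} with $b=\e^{N\kappa}$, and divide by $N$:
\[
2\,\mathsf{H}(P\brho)\le\mathsf{H}(P\brho^{[2]})+\frac{2\kappa}{q}+\frac{2\log\big(4(N+1)^d\big)}{N}+2\kappa\,\big(R_s\,\e^{-s\kappa}\big)^N .
\]
The last two terms vanish as $N\to\infty$. Let $\kappa\downarrow\mathsf{H}(\brho)$ to finish. \qed

\section{The Decay of Matrix Entropy}

\subsection{Iterating the Tensor Square Inequality}

Apply Theorem~\ref{thm:square} to $\brho^{[m]}$, and divide by $2m$. In view of Lemma~\ref{lem:powers},
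\[
\frac{\mathsf{H}(P\brho^{[m]})}{m}\le\frac{\mathsf{H}(P\brho^{[2m]})}{2m}+\frac{\mathsf{H}(\brho)}{q}.
\]
Sum over $m=1,2,4,\dots,2^{J-1}$. Since $P$ decreases entropy, we arrive at
\begin{equation}\label{eq:iterate}
\mathsf{H}(P\brho)\le\frac Jq\,\mathsf{H}(\brho)+2^{-J}\,\mathsf{H}\big(\brho^{[2^J]}\big)\quad\text{for each integer $J\ge0$.}
\end{equation}
On a finite space, the last term is controlled by~\eqref{eq:saturate}. The result is a strong data processing inequality with quantum side information of arbitrary dimension.

\begin{cor}[Contraction of Matrix Entropy]\label{cor:sdpi}
Let $P$ be as in Theorem~\ref{thm:square}, with $\Omega$ finite. For each density with $\mathsf{H}(\brho)>0$,
\[
\mathsf{H}(P\brho)\le\frac1q\Big[2+\log_2q+\log_2\Big(1+\frac{\log|\Omega|}{\mathsf{H}(\brho)}\Big)\Big]\cdot\mathsf{H}(\brho).
\]
\end{cor}

\begin{proof}
In~\eqref{eq:iterate}, take the least $J$ for which $2^J\ge q\,(1+\log|\Omega|/\mathsf{H}(\brho))$, and use~\eqref{eq:saturate}.
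\end{proof}

\subsection{Decay along the Semigroup}

For concentration, we use a version that applies on any state space.

\begin{prop}[Entropy Decay]\label{prop:decay}
Consider a process as in Section~\ref{sec:lsi} that satisfies~\eqref{eq:lsi}. Let $\brho$ be a density, and suppose that $\kappa>0$ and $A\ge1$ satisfy
\begin{equation}\label{eq:growth}
\mathsf{H}(\brho)\le\kappa
\quad\text{and}\quad
\mathsf{H}(\brho^{[m]})\le A\kappa\sqrt m\quad\text{for all $m\ge1$.}
\end{equation}
Set $T:=\alpha\log(4+3\log A)$. Then
\[
\mathsf{H}(P_t\brho)\le\kappa\cdot\min\big\{1,\ \e^{-(t-T)/\alpha}\big\}\quad\text{for all $t\ge0$.}
\]
\end{prop}

\begin{proof}
The bound by $\kappa$ holds because $P_t$ decreases entropy. By Fact~\ref{fact:gross}, we may use~\eqref{eq:iterate} with $P=P_t$ and $q=1+\e^{2t/\alpha}$. Choose $J=\lceil2\log_2(Aq)\rceil$, so that $A\,2^{-J/2}\le1/q$. Then
\[
\mathsf{H}(P_t\brho)\le\frac{(J+1)\,\kappa}{q}\le\frac{2+2\log_2A+2\log_2q}{q}\,\kappa\le\frac{4+3\log A}{\sqrt q}\,\kappa .
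\]
The last step uses $q\ge2$ and $\log_2q\le1.1\sqrt q$. Finally, $\sqrt q\ge\e^{t/\alpha}$.
\end{proof}

\section{From Entropy Decay to Concentration}\label{sec:proofs}

We bound the correlation between $\X$ and a density by following the density along the semigroup. This strategy goes back to Otto and Villani~\cite{OV00}, and matrix versions appear in~\cite{GJL20,Erc26}. Those works assume a modified log-Sobolev inequality. We give an argument that needs only delayed decay.

\subsection{An Estimate for an Exchangeable Pair}

For positive-definite matrices, write
\[
D(\mtx{A}\Vert\mtx{B}):=\tr\big[\mtx{A}(\log\mtx{A}-\log\mtx{B})-\mtx{A}+\mtx{B}\big].
\]
The following weighted form of Pinsker's inequality plays the role of the mean value trace inequalities in~\cite{PMT16}. Its proof is in Appendix~\ref{sec:app}.

\begin{lemma}[Entropic Trace Inequality]\label{lem:trace}
For positive-definite $\mtx{A},\mtx{B}$, Hermitian $\mtx{C}$, and $s>0$,
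\[
\tr[(\mtx{A}-\mtx{B})\,\mtx{C}]\le\frac1s\,D(\mtx{A}\Vert\mtx{B})+\frac s6\,\tr\big[(\mtx{A}+2\mtx{B})\,\mtx{C}^2\big].
\]
\end{lemma}

Consider a process as in Section~\ref{sec:lsi} and a centered, square-integrable function $\X:\Omega\to\Sym^d$. For $\delta>0$, reversibility means that $(Z_0,Z_\delta)$ is an exchangeable pair. Define its conditional variance
\[
\V_\delta(x):=\frac1{2\delta}\,\E\big[\big(\X(Z_0)-\X(Z_\delta)\big)^2\,\big\vert\,Z_0=x\big].
\]
For a finite chain, $\V_\delta$ converges to the variance proxy~\eqref{eq:V} as $\delta\downarrow0$.

\begin{lemma}[One Step]\label{lem:step}
For each density $\brho$ and each $s>0$,
\[
\E\tr[(\brho-P_{2\delta}\brho)\,\X]\le\frac{\mathsf{H}(\brho)-\mathsf{H}(P_\delta\brho)}{s}+\frac{s\delta}{3}\,\E\tr\big[(\brho+2P_\delta\brho)\,\V_\delta\big].
\]
\end{lemma}

\begin{proof}
By continuity, we may replace $\brho$ with $(1-\varepsilon)\brho+\varepsilon\Id/d$, which is uniformly positive definite. Apply Lemma~\ref{lem:trace} with
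\[
\mtx{A}=\brho(Z_0),\qquad\mtx{B}=(P_\delta\brho)(Z_\delta),\qquad\mtx{C}=\X(Z_0)-\X(Z_\delta),
\]
and take the expectation. Exchangeability gives $\mtx{B}=\E[\mtx{A}\,\vert\,Z_\delta]$. It follows that
\[
\E D(\mtx{A}\Vert\mtx{B})=\mathsf{H}(\brho)-\mathsf{H}(P_\delta\brho)
\quad\text{and}\quad
\E\tr[(\mtx{A}-\mtx{B})\,\X(Z_\delta)]=0 .
\]
Since $\E[\mtx{B}\,\vert\,Z_0]=(P_{2\delta}\brho)(Z_0)$, we obtain $\E\tr[(\mtx{A}-\mtx{B})\,\mtx{C}]=\E\tr[(\brho-P_{2\delta}\brho)\,\X]$. Last, condition on $Z_0$ and on $Z_\delta$, respectively, to see that
\[
\E\tr[\mtx{A}\mtx{C}^2]=2\delta\,\E\tr[\brho\,\V_\delta]
\quad\text{and}\quad
\E\tr[\mtx{B}\mtx{C}^2]=2\delta\,\E\tr[(P_\delta\brho)\,\V_\delta].\qedhere
\]
\end{proof}

\subsection{A Transportation Inequality}

\begin{prop}[Transportation]\label{prop:transport}
Retain the hypotheses of Proposition~\ref{prop:decay}. Let $\X$ be centered and square-integrable, and assume that $\V_\delta\to\V$ in $L_1(\mu)$ as $\delta\downarrow0$. Then
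\[
\big|\E\tr[\brho\X]\big|\le2\sqrt{\kappa\,L(A)\,W}
\quad\text{where}\quad
W:=\sup_{t\ge0}\,\E\tr[(P_t\brho)\,\V].
\]
\end{prop}

\begin{proof}
Write $h(t):=\mathsf{H}(P_t\brho)$ and $\beta(t):=\min\{1,\e^{-(t-T)/(2\alpha)}\}$. The function $h$ is nonincreasing, and Proposition~\ref{prop:decay} states that $h\le\kappa\beta^2$. By the definition~\eqref{eq:L},
\[
\int_0^\infty\beta(t)\dd t=T+2\alpha=L(A).
\]
Define $W_\delta$ in the same way as $W$, with $\V_\delta$ in place of $\V$. The functions $P_t\brho$ are uniformly bounded, so $W_\delta\to W$.

Fix $s,\delta>0$, and put $t_j:=2j\delta$ and $\beta_j:=\beta(t_j)$. Apply Lemma~\ref{lem:step} to the density $P_{t_j}\brho$ with the parameter $s\beta_j$, and sum over $j\ge0$. The left-hand side telescopes. Since $P_t\brho\to\E\brho$ in $L_2(\mu)$ and $\E\X=\mtx{0}$, we obtain
\begin{equation}\label{eq:sum}
\E\tr[\brho\X]\le\frac1s\sum_{j\ge0}\frac{h(t_j)-h(t_{j+1})}{\beta_j}+s\,W_\delta\cdot\delta\sum_{j\ge0}\beta_j .
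\end{equation}
Summation by parts bounds the first series by
\[
h(0)+\sum_{j\ge1}h(t_j)\Big(\frac1{\beta_j}-\frac1{\beta_{j-1}}\Big)
\le\kappa+\kappa\sum_{j\ge1}\frac{\beta_j}{\beta_{j-1}}\,(\beta_{j-1}-\beta_j)\le2\kappa .
\]
As $\delta\downarrow0$, the Riemann sum $\delta\sum_j\beta_j$ tends to $L(A)/2$. Thus~\eqref{eq:sum} yields
\[
\E\tr[\brho\X]\le\frac{2\kappa}{s}+\frac{s\,L(A)\,W}{2}.
\]
Minimize over $s$, and repeat the argument with $-\X$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exp}}

Fix $\theta\in\R$, and introduce
\[
\brho:=\frac{\e^{\theta\X}}{\E\tr\e^{\theta\X}}
\quad\text{and}\quad
K:=\E\tr\varphi(\brho)+\log d .
\]
By direct calculation,
\[
\log\E\ntr\e^{\theta\X}=\theta\,\E\tr[\brho\X]-K .
\]
Since $S(\E\brho)\le\log d$, we have $0\le\mathsf{H}(\brho)\le K$. By~\eqref{eq:saturate}, the condition~\eqref{eq:growth} holds with $\kappa=K+1$ and $A=1+\log|\Omega|$. Proposition~\ref{prop:transport} gives
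\begin{equation}\label{eq:master}
\log\E\ntr\e^{\theta\X}\le2|\theta|\sqrt{(K+1)\,L\,W}-K .
\end{equation}

If $\V\psdle v\Id$, then $W\le v$. The first term on the right of~\eqref{eq:master} is at most $(K+1)+Lv\theta^2$, which proves~\eqref{eq:subg}.

In general, apply~\eqref{eq:gibbs} to the density $P_t\brho$ with $\mtx{G}=\psi\V$. Since $\E\tr\varphi(P_t\brho)\le\E\tr\varphi(\brho)$, we find that
\[
\psi\,W\le K+\ell\quad\text{where}\quad\ell:=\log\E\ntr\e^{\psi\V}.
\]
The inequality between the geometric and arithmetic means turns~\eqref{eq:master} into
\[
\log\E\ntr\e^{\theta\X}\le\frac{K+1}{2}+\frac{2L\theta^2}{\psi}\,(K+\ell)-K .
\]
When $4L\theta^2\le\psi$, the coefficient of $K$ is nonpositive, and~\eqref{eq:exp} follows. \qed

\subsection{Proof of Theorem~\ref{thm:mean}}

Let $\brho(x)$ be the rank-one projector onto a leading eigenvector of $\X(x)$. Then $\E\tr[\brho\X]=\E\lambda_{\max}(\X)$ and $\mathsf{H}(\brho)\le\log d$. The weight $w$ equals one, so~\eqref{eq:saturate} gives $\mathsf{H}(\brho^{[m]})\le\log|\Omega|$. Thus~\eqref{eq:growth} holds with $\kappa=\log d$ and the stated value of $A$. Each value of $P_t\brho$ is a state, so $W\le\E\norm{\V}$. Apply Proposition~\ref{prop:transport}. \qed

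\section{Complements}

\subsection{Measures on Euclidean Space}

We used the finiteness of $\Omega$ to bound the entropy of tensor powers. On $\R^n$, a Lipschitz condition serves the same purpose.

\begin{thm}[Matrix Lipschitz Functions]\label{thm:euclid}
Let $\mu$ be a probability measure on $\R^n$ with a smooth positive density. Assume that it satisfies~\eqref{eq:lsi} with $\mathcal{E}(f,f)=\E|\nabla f|^2$. Let $\mtx{F}:\R^n\to\Sym^d$ be continuously differentiable, with $\sum_{i=1}^n(\partial_i\mtx{F})^2\psdle v\Id$ everywhere. Set $\X:=\mtx{F}-\E\mtx{F}$. Then
\[
\E\lambda_{\max}(\X)\le3\sqrt{v\,L(4n^2)\,\log(\e d)} .
\]
\end{thm}

Once again, $L(4n^2)=O(\alpha\log\log n)$. The scalar Herbst argument supplies the tail: $\lambda_{\max}(\X)$ exceeds its mean by $t$ with probability at most $\e^{-t^2/(2\alpha v)}$.

\begin{proof}
After rescaling the domain and the range, we may assume that $\alpha=v=1$. The hypothesis on $\mtx{F}$ then implies $\norm{\X(x)-\X(y)}\le|x-y|$.

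Let $(Z_t)$ be the reversible diffusion associated with $\mathcal{E}$. We first check that $\V_\delta\to\V:=\sum_i(\partial_i\mtx{F})^2$ in $L_1(\mu)$. For scalar functions, set
\[
\Gamma_\delta(f,g):=\frac1{2\delta}\big[P_\delta(fg)-f\,P_\delta g-g\,P_\delta f+fg\big].
\]
If $f,g\in C_c^\infty$, then $f$, $g$, and $fg$ lie in the domain of the generator, so $\Gamma_\delta(f,g)\to\nabla f\cdot\nabla g$ in $L_1(\mu)$. The uniform bound $\E|\Gamma_\delta(f,g)|\le\mathcal{E}(f,f)^{1/2}\mathcal{E}(g,g)^{1/2}$ extends this convergence to the closure of $C_c^\infty$ in the form domain. That closure contains the real and imaginary parts of the entries of $\X$, which are Lipschitz. The claim follows entry by entry.

Set $\kappa:=\log(\e d)$ and $\theta:=\sqrt\kappa$. Define the states $\bom(x):=\e^{\theta\X(x)}/\tr\e^{\theta\X(x)}$. Then $\bom$ is a density with $\mathsf{H}(\bom)\le\kappa$, and
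\begin{equation}\label{eq:soft}
\lambda_{\max}(\X)\le\frac1\theta\log\tr\e^{\theta\X}=\tr[\bom\X]+\frac{S(\bom)}{\theta}\le\tr[\bom\X]+\sqrt\kappa .
\end{equation}
Moreover, $D(\bom(x)\Vert\bom(y))\le\norm{\log\bom(x)-\log\bom(y)}\le2\theta|x-y|$.

To verify~\eqref{eq:growth}, fix $m$ and put $\eta:=1/(m\sqrt n)$. Draw $Z\sim\mu$, and let $Y=\E Z+\eta N$, with $N\in\mathbb{Z}^n$, be the nearest point of the shifted grid. Thus $|Z-Y|\le\eta\sqrt n/2$. Write $\mtx{\tau}:=\E[\bom(Z)^{\otimes m}\,\vert\,N]$, and let $S(N)$ denote the Shannon entropy of $N$. By~\eqref{eq:mix}, which remains valid for countable mixtures,
\[
S(\E\bom^{\otimes m})\le S(N)+\E S(\mtx{\tau}).
\]
Relative entropy is nonnegative, so $S(\mtx{\tau})\le-\tr[\mtx{\tau}\log\bom(Y)^{\otimes m}]$. Hence
\[
\mathsf{H}(\bom^{[m]})\le S(N)+m\,\E D(\bom(Z)\Vert\bom(Y))\le S(N)+\theta .
\]
By Fact~\ref{fact:gross}, each coordinate of $Z$ has variance at most one. Therefore $\eta\,\E|N_i|\le3/2$. Comparing the law of $N_i$ with the law proportional to $\e^{-\eta|j|}$ on $\mathbb{Z}$, we obtain
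\[
S(N_i)\le\eta\,\E|N_i|+\log(1+2/\eta)\le3+\log(m\sqrt n)\le3n\sqrt m .
\]
It follows that $\mathsf{H}(\bom^{[m]})\le3n^2\sqrt m+\sqrt\kappa\le4n^2\kappa\sqrt m$.

Proposition~\ref{prop:transport} now applies with $A=4n^2$ and $W\le1$. Together with~\eqref{eq:soft}, it gives $\E\lambda_{\max}(\X)\le2\sqrt{\kappa\,L(4n^2)}+\sqrt\kappa$. Since $L(4n^2)\ge1$, the proof is complete.
\end{proof}

\subsection{A Conjecture and Its Consequences}

We expect that the size of the state space can be eliminated from Corollary~\ref{cor:sdpi}.

\begin{conjecture}\label{conj}
There is an absolute constant $q_0$ with the following property. If a reversible Markov kernel $P$ satisfies~\eqref{eq:hyper} with $q=q_0$, then $\mathsf{H}(P\brho)\le\frac12\mathsf{H}(\brho)$ for every density $\brho$.
\end{conjecture}

By the argument of Section~\ref{sec:proofs}, Conjecture~\ref{conj} would give Theorems~\ref{thm:exp}, \ref{thm:mean}, and~\ref{thm:euclid} with a constant multiple of $\alpha$ in place of $L$. The loss in our proof has a single source: each of the $J$ rounds in~\eqref{eq:iterate} is charged for the whole entropy of $\brho$. It would suffice to prove Theorem~\ref{thm:square} with its error term replaced by a small multiple of $2\,\mathsf{H}(\brho)-\mathsf{H}(\brho^{[2]})$, because those errors telescope. We have not been able to do so.

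\appendix

\section{The Entropic Trace Inequality}\label{sec:app}

\begin{proof}[Proof of Lemma~\ref{lem:trace}]
Set $\mtx{\Delta}:=\mtx{A}-\mtx{B}$ and $\mtx{B}_u:=\mtx{B}+u\mtx{\Delta}$ for $u\in[0,1]$. Taylor's formula for $u\mapsto\tr\varphi(\mtx{B}_u)$ reads
\[
D(\mtx{A}\Vert\mtx{B})=\int_0^1(1-u)\,\chi(u)\dd u
\quad\text{where}\quad
\chi(u):=\frac{\mathrm{d}^2}{\mathrm{d}u^2}\tr\varphi(\mtx{B}_u).
\]
Fix $u$, and work in an eigenbasis of $\mtx{B}_u$, with eigenvalues $r_i$. Let $\Lambda_{ij}:=\int_0^1r_i^\tau r_j^{1-\tau}\dd\tau$ be the logarithmic mean of $r_i$ and $r_j$. The formula for the derivative of the matrix logarithm gives $\chi(u)=\sum_{ij}|\Delta_{ij}|^2/\Lambda_{ij}$. Since $\Lambda_{ij}\le(r_i+r_j)/2$,
\[
\tr[\mtx{\Delta}\mtx{C}]\le\sum_{ij}\Big(\frac{|\Delta_{ij}|^2}{2s\Lambda_{ij}}+\frac s2\,\Lambda_{ij}\,|C_{ij}|^2\Big)\le\frac{\chi(u)}{2s}+\frac s2\,\tr[\mtx{B}_u\mtx{C}^2].
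\]
Integrate against the probability density $2(1-u)$ on $[0,1]$. The mean of $\mtx{B}_u$ under this density is $(\mtx{A}+2\mtx{B})/3$, which gives the result.
\end{proof}

\end{document}
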